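\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}

\title{A short construction of type I blowup solutions\\ for a higher order semilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
$$\partial_t u=-(-\Delta)^m u+u|u|^{p-1}$$
in $\RN$, with $p>1$ and $m$ odd. We give a short proof of the theorem of Ghoul, Nguyen and Zaag on the existence of a solution which blows up at a single point with a logarithmically corrected profile. We work with the unknown $u^{1-p}$ in the original variables. The solution is obtained by a contraction, from one pointwise estimate for the free equation $\partial_t h=-(-\Delta)^mh+f$. No spectral theory, energy estimate or topological argument is needed. The blowup set, the blowup profile (with a better rate) and the final profile all follow from one global formula. We also correct the constant in the profile when $N\ge2$ and $m\ge3$.
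\end{abstract}

\section{Introduction.}

This paper deals with the Cauchy problem
\begin{equation}\label{Pb}
\partial_t u=\A u+u|u|^{p-1},\qquad u(0)=u_0\in L^\infty(\RN),\qquad \A=-(-\Delta)^m,
\end{equation}
where $N\ge1$, $p>1$ and $m\ge1$ is odd, so that $\A=\Delta^m$. Through Duhamel's formula, \eqref{Pb} has a unique maximal solution in $L^\infty$. If its lifespan $T$ is finite, we say that it blows up at time $T$. A point $a$ is a blowup point if $u$ is unbounded in every neighborhood of $(a,T)$. The blowup is of type I if $\|u(t)\|_{L^\infty}$ is comparable to $(T-t)^{-1/(p-1)}$.

For $m=1$, solutions with a profile in the variable $x/\sqrt{(T-t)|\log(T-t)|}$ were constructed by Bricmont--Kupiainen \cite{BK} and Merle--Zaag \cite{MZ}. They linearize around the profile in similarity variables, split the error along the spectrum, and control the growing modes by a topological argument. Hou--Nguyen--Wang \cite{HNW} (for $p=2$) and Chen--Hou--Nguyen--Wang \cite{CHNW} replaced these steps by modulation and singularly weighted energy estimates of high order. For radially decreasing solutions, Souplet \cite{S} gave a simplified analysis which relies on the maximum principle; see also \cite{CS}.

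For $m\ge3$ there is no maximum principle, and the linearized operator is not self-adjoint. The profile was predicted by Galaktionov \cite{G}. Ghoul--Nguyen--Zaag \cite{GNZ} constructed it by extending the method of \cite{BK,MZ}. Theirs is the only proof we know in this range. It traps a large number of spectral components, an infinite dimensional remainder and an outer part in a shrinking set, and concludes by degree theory. The final profile then needs a separate argument.

Our aim is to prove their theorem directly. Define $\mu_1,\mu_2$ by $\Delta^m|x|^{2m}=\mu_1$ and $\Delta^m|x|^{4m}=\mu_2|x|^{2m}$, that is,
$$\mu_1=\prod_{k=1}^m2k(2k+N-2),\qquad \mu_2=\prod_{k=m+1}^{2m}2k(2k+N-2).$$
Comparing the factors gives $\mu_2>2\mu_1$. We set
\begin{equation}\label{def:B}
\kappa=(p-1)^{-\frac1{p-1}},\qquad B=\frac{2(p-1)}{p(\mu_2-2\mu_1)}>0,\qquad \Phi(\xi)=\kappa\big(1+B|\xi|^{2m}\big)^{-\frac1{p-1}}.
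\end{equation}

\begin{theorem}[Type I blowup with a prescribed profile]\label{theo}
Let $N\ge1$, $p>1$ and let $m\ge1$ be odd. For every small enough $T>0$, there is a positive radial polynomial $P$ of degree $2m$ such that the solution of \eqref{Pb} with $u_0=\kappa P^{-1/(p-1)}\in L^\infty(\RN)$ has the following properties.

\noindent $(i)$ It is positive, it blows up at time $T$, and the origin is its only blowup point.

\noindent $(ii)$ (Asymptotic behavior) For all $t\in[0,T)$, with $s=|\log(T-t)|$,
\begin{equation}\label{eq:profile}
\sup_{x\in\RN}\left|(T-t)^{\frac1{p-1}}u(x,t)-\Phi\left(\frac{x}{[(T-t)s]^{\frac1{2m}}}\right)\right|\le C\,\frac{\log s}{s}\le \frac{C'}{s^{\frac1{2m}}}.
\end{equation}

\noindent $(iii)$ (Final profile) As $t\to T$, $u(t)$ converges uniformly on compact subsets of $\RN\setminus\{0\}$ to a continuous function $u^*$, and
$$u^*(x)\sim\kappa\left(\frac{B|x|^{2m}}{2m|\log|x||}\right)^{-\frac1{p-1}}\quad\text{as }x\to0.$$
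\end{theorem}

\begin{remark}[The constant $B$]
Theorem 1.1 of \cite{GNZ} is stated with the rate $s^{-1/2m}$ and the constant
$$B_{m,p}=\frac{2(p-1)(2m)!}{p\big((4m)!-2[(2m)!]^2\big)}.$$
Its proof is written for $N=1$. This constant equals our $B$ if $N=1$ or $m=1$. In the remaining cases the two differ. Indeed,
$$\mu_2-2\mu_1=2^mm!\left[\binom{2m}{m}\prod_{k=1}^m(N+2k-2+2m)-2\prod_{k=1}^m(N+2k-2)\right]$$
is a polynomial in $N$ with nonnegative coefficients, and it is nonconstant for $m\ge3$. We show in Appendix \ref{app} that no solution, radial or not, has the stated asymptotic behavior with a positive constant other than $B$. So for $N\ge2$ and $m\ge3$ the constant in \cite{GNZ} has to be replaced by \eqref{def:B}. The appendix is not used in the proof of Theorem \ref{theo}.
\end{remark}

\begin{remark}[A global formula]
All three items come from the following estimate, which is uniform on $\RN\times[0,T)$:
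\begin{equation}\label{eq:global}
u(x,t)=\kappa\left(T-t+\frac{B|x|^{2m}}{\ell}\right)^{-\frac1{p-1}}\left(1+\Oc\Big(\frac{\log\ell}{\ell}\Big)\right),
\end{equation}
where $\ell=-\log\min\{T,\,2(T-t)+|x|^{2m}\}$. For $m=1$ and radially decreasing solutions, space-time formulas of this kind are known \cite{S,CS}. Unlike \cite{MZ,HNW,CHNW}, we do not study stability, which is not part of the theorem of \cite{GNZ} either.
\end{remark}

\paragraph{Strategy of the proof.} There are three ideas.

\smallskip
\noindent - \underline{\textit{Removing the potential.}} We write $u=\kappa v^{-1/(p-1)}$. The source $u^p$ becomes the constant $-1$, and the remaining nonlinearity is at least quadratic in the derivatives of $v$. The only linear operator left is $\partial_t-\A$. This substitution is familiar in formal asymptotics for $m=1$, see for instance \cite{FKW}. Its linearized form, in which the error is divided by the $p$-th power of the profile, is used for flat profiles in \cite{BK,DNZ}.

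\smallskip
\noindent - \underline{\textit{A Taylor expansion at the blowup point.}} We subtract from the Duhamel integral its Taylor polynomial of degree $2m-1$ at $(0,T)$. This selects the initial datum and replaces the topological argument. Near $(0,T)$, what remains is a slowly varying multiple of one explicit polynomial, up to a smaller error. The device is borrowed from pointwise Schauder theory, see Han \cite{H}. Following the coefficient of the critical polynomial across scales is also a known technique for free boundary problems \cite{ASW}.

\smallskip
\noindent - \underline{\textit{Contraction from a bound.}} The resulting fixed point map is holomorphic, and it sends a large ball into a smaller one. By the Schwarz lemma it is a contraction, so no differences have to be estimated. This is the idea of the Earle--Hamilton theorem \cite{EH}.

\medskip
In Section \ref{sec:2} we change the unknown and explain the profile formally. In Section \ref{sec:3} we prove Theorem \ref{theo}, assuming one linear and one nonlinear estimate. These are proved in Section \ref{sec:4}.

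\section{A formal approach via a change of unknown.}\label{sec:2}

Throughout the paper,
$$n=2m,\qquad \beta=\frac1{p-1},\qquad \tau=T-t,\qquad s=-\log\tau,\qquad T=e^{-s_0}.$$
We regard functions of $(x,t)$ as functions of $(x,\tau)$, so that $\partial_t=-\partial_\tau$. The symbol $\partial^\alpha$ denotes a space derivative. For $N=1$, radial means even.

\subsection{The equation for the new unknown.}

Let $\phi(v)=\kappa v^{-\beta}$, so that $\phi'=-\phi^p$. By the chain rule, for any smooth $\psi$,
$$\A(\psi(v))=\psi'(v)\A v+\sum_{j=2}^n\psi^{(j)}(v)\,q_j(v),$$
where $q_j(v)$ does not depend on $\psi$ and is a linear combination of products
\begin{equation}\label{eq:mono}
\partial^{\alpha_1}v\cdots\partial^{\alpha_j}v,\qquad 1\le|\alpha_i|<n,\qquad |\alpha_1|+\dots+|\alpha_j|=n.
\end{equation}
The choice $\psi(v)=v^2$ shows that $2q_2(v)=\A(v^2)-2v\A v$. Since $\phi^{(j)}/\phi'$ is a constant times $v^{1-j}$, we obtain
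\begin{equation}\label{def:F}
F(v):=\frac{\A(\phi(v))}{\phi'(v)}-\A v=\sum_{j=2}^nv^{1-j}Q_j(v),
\end{equation}
where $Q_j$ is a real multiple of $q_j$. In particular $Q_2=-\frac{p}{p-1}q_2$, and \eqref{def:B} says that
\begin{equation}\label{eq:Q2}
Q_2(|x|^n)=-\frac{p(\mu_2-2\mu_1)}{2(p-1)}|x|^n=-\frac{|x|^n}{B}.
\end{equation}
If $v=\tau+h>0$, then $u=\phi(v)$ solves the equation in \eqref{Pb} if and only if
\begin{equation}\label{eq:h}
\partial_th-\A h=F(\tau+h).
\end{equation}

\subsection{The expected profile.}

The polynomial
$$H(x,\tau)=|x|^n-\mu_1\tau$$
satisfies $\partial_tH=\A H$. Let us try $h\approx b(s)H$ with $b$ small. For $|x|^n\lesssim\tau$, the left side of \eqref{eq:h} is $b'H/\tau$, and by \eqref{eq:Q2} the right side is close to $-b^2|x|^n/(B\tau)$. Comparing the coefficients of $|x|^n$ gives $b'=-b^2/B$, so $b\approx B/s$. At a given point $x$, the coefficient should stop evolving once $\tau$ falls below $|x|^n$. This suggests $h\approx BH/\ell$, with $\ell$ as in \eqref{eq:global}. This paragraph is only a motivation.

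\section{Proof of Theorem \ref{theo} without technical details.}\label{sec:3}

In this section and the next, $s_0\ge e$ is large. Constants $C$ depend only on $N,m,p$ and on the order of any derivative involved. They never depend on $s_0$.

\subsection{Formulation of the problem.}

The semigroup $e^{\lambda\A}$ is the convolution with $\lambda^{-N/n}K(\cdot/\lambda^{1/n})$, where $\widehat K(\xi)=e^{-|\xi|^n}$. Thus $K$ is a radial Schwartz function and $\int K=1$. We use two classical facts about the equation $\partial_th=\A h+f$ with $f$ bounded (see \cite{E} or \cite[Chapter 9]{F}).
\begin{itemize}
\item[(a)] The Duhamel integral of $f$ and its space derivatives of order less than $n$ are H\"older continuous on $\RN\times[0,T]$. If $f$ is locally H\"older continuous, this integral is a classical solution.
\item[(b)] A bounded classical solution which is continuous up to $t=0$ is given by Duhamel's formula.
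\end{itemize}

For $\rho>0$ and $\tau>0$ let
$$L(\rho)=\max\{s_0,-\log\rho\},\qquad \omega(\rho,\tau)=\frac1{L(\rho)}\cdot\frac{\rho}{\rho+\tau L(\rho)}.$$
These weights vary slowly. If $\Lambda\ge1$ and $\rho'\le\Lambda\rho$, then
\begin{equation}\label{eq:slow}
L(\rho)\le L(\rho')+\log\Lambda\le(1+\log\Lambda)L(\rho'),\qquad\text{hence}\qquad \omega(\rho',\tau)\le\Lambda^3\omega(\rho,\tau).
\end{equation}
To a point $(x,\tau)\in\RN\times(0,T]$ we attach the numbers
$$\rho=2\tau+|x|^n,\qquad \ell=L(\rho).$$
Let $\mathcal F$ be the Banach space of continuous functions $f:\RN\times(0,T]\to\mathbb C$, radial in $x$, with
$$\|f\|=\sup_{x,\tau}\frac{|f(x,\tau)|}{\omega(\rho,\tau)}<\infty.$$
Such functions are bounded. For $f\in\mathcal F$ and $0\le\tau<\sigma\le T$, put
$$W_\sigma(\cdot,\tau)=e^{(\sigma-\tau)\A}f(\cdot,\sigma),$$
and let $P_\sigma$ be the Taylor polynomial of degree $n-1$ of $W_\sigma(\cdot,0)$ at $x=0$. Define
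\begin{align}
\Sc f(x,\tau)&=\int_\tau^TW_\sigma(x,\tau)\,d\sigma-\int_0^TP_\sigma(x)\,d\sigma,\label{def:S}\\
\Pi f(s)&=\frac1{\mu_1}\int_{\RN}\A K(y)\,f(e^{-s/n}y,e^{-s})\,dy.\nonumber
\end{align}
The first term of $\Sc f$ is the Duhamel integral of $f$. The second converges, because the coefficients of degree $k<n$ of $P_\sigma$ are $\Oc(\sigma^{-k/n})$. It is a polynomial of degree less than $n$, so it is annihilated by $\partial_t-\A$. The function $\Sc f$ is radial.

The following estimate is the core of the proof.

\begin{proposition}[Expansion at the blowup point]\label{prop:lin}
For $f\in\mathcal F$ and $|\alpha|<n$, set
$$G_\alpha=\partial^\alpha\Sc f-\Big(\int_{s_0}^{\ell}\Pi f(s')\,ds'\Big)\partial^\alpha H.$$
Then on $\RN\times(0,T]$,
\begin{equation}\label{eq:G}
|G_\alpha|\le C\|f\|\,\frac{\rho^{1-|\alpha|/n}}{\ell}\,\min\Big\{\ell^{-1/n},\frac{\rho}{\ell\tau}\Big\},\qquad |G_0|\le C\|f\|\,\frac{\rho\log\ell}{\ell^2}.
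\end{equation}
\end{proposition}

We prove it in Section \ref{sec:41}.

\subsection{Existence of a fixed point.}

The unknowns are the right side $f$ of \eqref{eq:h} and the coefficient $b$ of $H$. We encode $b$ by the function $g=(B/b)'-1$. Let $X$ be the complex Banach space of pairs $z=(g,f)$, with $g$ continuous on $[s_0,\infty)$, $f\in\mathcal F$, and
$$\|z\|=\max\Big\{\sup_{s\ge s_0}\sqrt s\,|g(s)|,\ \|f\|\Big\}<\infty.$$
Given $z\in X$, set
\begin{equation}\label{def:bJ}
b(s)=B\Big(s+\int_{s_0}^sg\Big)^{-1},\qquad J_\alpha=b(\ell)\,\partial^\alpha H+G_\alpha\quad(|\alpha|<n).
\end{equation}
Write $Q_j[J]$ for $Q_j(v)$ with each $\partial^\alpha v$ replaced by $J_\alpha$. We define $\Theta(z)=(\tilde g,\tilde f)$ by
\begin{equation}\label{def:Theta}
\tilde f=\sum_{j=2}^n(\tau+J_0)^{1-j}Q_j[J],\qquad \tilde g=-1-\frac{B}{b^2}\,\Pi\tilde f.
\end{equation}

\begin{proposition}[Bound for $\Theta$]\label{prop:nonlin}
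There is $M=M(N,m,p)\ge1$ with the following property. For every $R\ge1$, if $s_0$ is large enough and $\|z\|\le R$, then $\Theta(z)$ is a well defined element of $X$, and
\begin{equation}\label{eq:nonlin}
\operatorname{Re}(\tau+J_0)\ge\frac12\Big(\tau+\frac{B\rho}{\ell}\Big),\qquad |\tilde g(s)|\le\frac{C(R)}{s},\qquad \|\Theta(z)\|\le M.
\end{equation}
\end{proposition}

We prove it in Section \ref{sec:42}. From now on we take $R=5M$ and $s_0$ large.

\begin{proposition}[Fixed point]\label{prop:fix}
The map $\Theta$ has a real-valued fixed point with $\|z\|\le M$.
\end{proposition}

\begin{proof}
Let $\|z_1\|,\|z_2\|\le M$ and $d=\|z_2-z_1\|\in(0,2M]$. For complex $\zeta$ with $|\zeta|<4M/d$, the point $z_\zeta=z_1+\zeta(z_2-z_1)$ has norm at most $5M$.

For fixed $(x,\tau)$, the corresponding value $\tilde f(x,\tau)$ is a rational function of $\zeta$ without poles in this disc. By dominated convergence, $\tilde g(s)$ is also holomorphic in $\zeta$. Evaluate either component of $\Theta(z_\zeta)-\Theta(z_1)$ at a point, and multiply by the weight used in the norm. This gives a holomorphic function on the disc which vanishes at $0$ and is bounded by $2M$. By the Schwarz lemma, its modulus at $\zeta=1$ is at most $2M\cdot d/(4M)=d/2$.

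Hence $\Theta$ is a contraction of the closed ball of radius $M$. It preserves real pairs, so its fixed point is real.
\end{proof}

\subsection{Conclusion of the proof.}

Let $(g,f)$ be the fixed point.

\smallskip
\noindent\underline{\textit{The solution.}} By \eqref{def:bJ} and \eqref{def:Theta}, $b'=-b^2(1+g)/B=\Pi f$, and $b(s_0)=B/s_0$. Therefore
$$J_\alpha=\partial^\alpha h\quad\text{for all }|\alpha|<n,\qquad\text{where}\quad h=\Sc f+\frac{B}{s_0}H.$$
Put $v=\tau+h$. Then $v>0$ by \eqref{eq:nonlin}, and $f=F(v)$ by \eqref{def:Theta}. By (a), $f$ is locally H\"older continuous, and so $h$ is a classical solution of \eqref{eq:h}.

Thus $u=\phi(v)$ is a positive classical solution of the equation in \eqref{Pb}. It is continuous up to $t=0$, and $u\le C\tau^{-\beta}$. By (b), it is the solution of the Cauchy problem on $[0,T)$. At $t=0$ the first integral in \eqref{def:S} vanishes, so $P=v(\cdot,T)$ is a positive radial polynomial of degree $n$.

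\smallskip
\noindent\underline{\textit{The global formula.}} Since $|g(s)|\le C/s$, we have $b(s)=B/s+\Oc(s^{-2}\log s)$. Using the bound for $G_0$, we find
\begin{equation}\label{eq:v}
v=\tau+\frac{B|x|^n}{\ell}+\Oc\Big(\frac\tau\ell+\frac{\rho\log\ell}{\ell^2}\Big)=\Big(\tau+\frac{B|x|^n}{\ell}\Big)\Big(1+\Oc\Big(\frac{\log\ell}{\ell}\Big)\Big).
\end{equation}
This is \eqref{eq:global}.

\smallskip
\noindent\underline{\textit{Items $(i)$ and $(iii)$.}} By (a), $v$ is continuous up to $\tau=0$. By \eqref{eq:v}, $v(x,0)$ vanishes exactly at $x=0$. This gives $(i)$, and the convergence to $u^*=\phi(v(\cdot,0))$. For $\tau=0$ and small $x$ we have $\ell=n|\log|x||$, so \eqref{eq:v} also gives the behavior of $u^*$ at the origin.

\smallskip
\noindent\underline{\textit{Item $(ii)$.}} With $\xi=x/(\tau s)^{1/n}$, formula \eqref{eq:global} reads
$$\tau^\beta u=\kappa\Big(1+\frac s\ell\,B|\xi|^n\Big)^{-\beta}\Big(1+\Oc\Big(\frac{\log\ell}\ell\Big)\Big),\qquad\text{where}\quad 0\le s-\ell\le\log(2+s|\xi|^n).$$
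If $|\xi|^n\le s^{p-1}$, then $s-\ell\le C\log s$, so $\tau^\beta u=\Phi(\xi)(1+\Oc(s^{-1}\log s))$. If $|\xi|^n\ge s^{p-1}$, then both $\tau^\beta u$ and $\Phi(\xi)$ are at most $C|\xi|^{-n\beta}\le C/s$. This proves \eqref{eq:profile}.

Theorem \ref{theo} is proved, assuming Propositions \ref{prop:lin} and \ref{prop:nonlin}. \qed

\section{Proof of the two estimates.}\label{sec:4}

\subsection{The linear estimate.}\label{sec:41}

We prove Proposition \ref{prop:lin}. We may assume $\|f\|=1$.

\smallskip
\noindent\underline{\textit{Bounds for $W_\sigma$.}} For every multi-index $\gamma$,
$$\partial^\gamma W_\sigma(x,\tau)=(\sigma-\tau)^{-|\gamma|/n}\int_{\RN}\partial^\gamma K(\eta)\,f\big(x-(\sigma-\tau)^{1/n}\eta,\sigma\big)\,d\eta.$$
Since $2\sigma+|x-(\sigma-\tau)^{1/n}\eta|^n\le2^n(1+|\eta|^n)(\sigma+|x|^n)$, \eqref{eq:slow} and the rapid decay of $\partial^\gamma K$ give
\begin{equation}\label{eq:W1}
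|\partial^\gamma W_\sigma(x,\tau)|\le C(\sigma-\tau)^{-|\gamma|/n}\,\omega(\sigma+|x|^n,\sigma).
\end{equation}
As $\omega(\sigma,\sigma)\le L(\sigma)^{-2}$, it follows that
\begin{equation}\label{eq:W2}
|\partial^\gamma W_\sigma(x,\tau)|\le C\sigma^{-|\gamma|/n}L(\sigma)^{-2}\qquad\text{if }\ \tau\ge0,\quad 2\tau+|x|^n\le\sigma.
\end{equation}

\noindent\underline{\textit{Taylor expansion.}} The function $W_\sigma(\cdot,0)$ is smooth and radial. Its Taylor term of degree $n$ is therefore $c_\sigma|x|^n$, with
$$c_\sigma=\frac{\A W_\sigma(0,0)}{\mu_1}=\frac1\sigma\,\Pi f(-\log\sigma).$$
Let $E_\sigma=W_\sigma-P_\sigma-c_\sigma H$. Then $\partial_\tau E_\sigma=-\A E_\sigma$, and $\partial^\gamma E_\sigma(0,0)=0$ for $|\gamma|\le n$. Fix $\rho\le\sigma$, and consider the convex set $Z=\{(x',\tau'):\tau'\ge0,\ 2\tau'+|x'|^n\le\rho\}$. We claim that
\begin{equation}\label{eq:E}
\sup_Z|\partial^\gamma E_\sigma|\le C\,\rho^{1-|\gamma|/n}\Big(\frac\rho\sigma\Big)^{1/n}\frac{1}{\sigma L(\sigma)^2}.
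\end{equation}
For $|\gamma|>n$ we have $\partial^\gamma E_\sigma=\partial^\gamma W_\sigma$, and \eqref{eq:E} follows from \eqref{eq:W2} and $\rho\le\sigma$. For $|\gamma|\le n$, the mean value inequality gives
$$\sup_Z|\partial^\gamma E_\sigma|\le\rho^{1/n}\sup_Z|\nabla\partial^\gamma E_\sigma|+\rho\sup_Z|\A\partial^\gamma E_\sigma|,$$
and \eqref{eq:E} follows by downward induction on $|\gamma|$.

\smallskip
\noindent\underline{\textit{Splitting of the time integral.}} Fix $(x,\tau)$ and let $r=\min\{\rho,T\}=e^{-\ell}$, so that $\tau\le r$. Since $\int_r^Tc_\sigma\,d\sigma=\int_{s_0}^\ell\Pi f$, we have
$$G_\alpha=\int_r^T\partial^\alpha E_\sigma\,d\sigma-\int_0^r\partial^\alpha P_\sigma\,d\sigma+\int_\tau^r\partial^\alpha W_\sigma\,d\sigma=:I_1-I_2+I_3.$$
The term $I_1$ vanishes unless $r=\rho<T$. In that case we put $\sigma=\Lambda\rho$ and use \eqref{eq:E} and \eqref{eq:slow}:
$$|I_1|\le C\frac{\rho^{1-|\alpha|/n}}{\ell^2}\int_1^\infty\frac{(1+\log\Lambda)^2}{\Lambda^{1+1/n}}\,d\Lambda\le C\frac{\rho^{1-|\alpha|/n}}{\ell^2}.$$
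For $I_2$ we use \eqref{eq:W2} at $(0,0)$, and the inequality $L(\sigma)\ge\ell$ for $\sigma\le r$:
$$|I_2|\le\frac C{\ell^2}\sum_{k=|\alpha|}^{n-1}\rho^{(k-|\alpha|)/n}\int_0^\rho\sigma^{-k/n}\,d\sigma\le C\frac{\rho^{1-|\alpha|/n}}{\ell^2}.$$
Both bounds are stronger than those required in \eqref{eq:G}.

In $I_3$ we have $\sigma+|x|^n\le2\rho$. By \eqref{eq:W1} and \eqref{eq:slow}, with $\sigma=\tau+\lambda\rho$,
$$|I_3|\le C\int_\tau^\rho(\sigma-\tau)^{-|\alpha|/n}\omega(\rho,\sigma)\,d\sigma\le C\frac{\rho^{1-|\alpha|/n}}{\ell}\int_0^1\frac{\lambda^{-|\alpha|/n}\,d\lambda}{1+\ell\lambda+\ell\tau/\rho}.$$
Since $|\alpha|\le n-1$, the last integral is at most $n\rho/(\ell\tau)$. It is also at most
$$\int_0^\infty\frac{\lambda^{1/n-1}}{1+\ell\lambda}\,d\lambda=C\ell^{-1/n}.$$
For $\alpha=0$ it is at most $\ell^{-1}\log(1+\ell)$. This proves \eqref{eq:G}. \qed

\subsection{The nonlinear estimate.}\label{sec:42}

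We prove Proposition \ref{prop:nonlin}. Here the constants $C$ are also independent of $R$. For $s_0$ large in terms of $R$, the bound $|g(s)|\le R/\sqrt s$ gives
\begin{equation}\label{eq:b}
\Big|b(s)-\frac Bs\Big|\le\frac{CR}{s^{3/2}},\qquad \frac{B}{2s}\le|b(s)|\le\frac{2B}{s},\qquad |b'(s)|\le\frac C{s^2}.
\end{equation}

\noindent\underline{\textit{Control of $\tilde f$.}} We have $|\partial^\alpha H|\le C\rho^{1-|\alpha|/n}$. Hence \eqref{eq:G} and \eqref{eq:b} imply
$$\Big|J_\alpha-\frac B\ell\,\partial^\alpha H\Big|\le CRs_0^{-1/n}\,\frac{\rho^{1-|\alpha|/n}}{\ell}.$$
Also $H=\rho-(2+\mu_1)\tau$. For $s_0$ large we therefore get the lower bound in \eqref{eq:nonlin}, together with $|J_\alpha|\le C\rho^{1-|\alpha|/n}/\ell$. By \eqref{eq:mono}, $|Q_j[J]|\le C\rho^{j-1}\ell^{-j}$, and so
\begin{equation}\label{eq:terms}
\big|(\tau+J_0)^{1-j}Q_j[J]\big|\le\frac C\ell\Big(\frac{\rho}{\rho+\ell\tau}\Big)^{j-1}\le C\,\omega(\rho,\tau),\qquad 2\le j\le n.
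\end{equation}
Thus $\|\tilde f\|\le M$ for some $M\ge1$ independent of $R$.

The function $\tilde f$ is continuous. It is also radial. Indeed, on each sphere $|x|=\mathrm{const}$ at fixed $\tau$, the $J_\alpha$ are the derivatives of the radial function $\Sc f+\lambda H$, where $\lambda=b(\ell)-\int_{s_0}^\ell\Pi f$ is frozen. Moreover, $F$ commutes with orthogonal maps by \eqref{def:F}, which remains valid for complex $v$ with $\operatorname{Re}v>0$.

\smallskip
\noindent\underline{\textit{Control of $\tilde g$.}} Write $x=\tau^{1/n}y$ and $Y=\rho/\tau=2+|y|^n$. Let $\Oc_*(s^{-k})$ denote any quantity bounded by $C(R)Y^Cs^{-k}$. By \eqref{eq:slow},
$$\ell\le s\le\ell+\log Y\le Y\ell.$$
Hence $1/\ell=\Oc_*(s^{-1})$, and $b(\ell)=b(s)+\Oc_*(s^{-2})$ by \eqref{eq:b}. Using the bound $\rho/(\ell\tau)$ for the minimum in \eqref{eq:G}, we obtain
$$\tau^{|\alpha|/n-1}J_\alpha=b(s)\,\partial_y^\alpha|y|^n+\Oc_*(s^{-2})\quad(1\le|\alpha|<n),\qquad \frac{\tau}{\tau+J_0}=1+\Oc_*(s^{-1}).$$
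By \eqref{eq:terms}, the terms of $\tilde f$ with $j\ge3$ are $\Oc_*(s^{-3})$. Therefore \eqref{eq:Q2} gives
$$\tilde f=\frac{\tau}{\tau+J_0}\cdot\frac{Q_2[J]}{\tau}+\Oc_*(s^{-3})=-\frac{b(s)^2}{B}|y|^n+\Oc_*(s^{-3}).$$
Now $\A K$ decays rapidly, and $\int\A K(y)|y|^n\,dy=\mu_1\int K=\mu_1$. It follows that
$$\Big|\Pi\tilde f(s)+\frac{b(s)^2}B\Big|\le \frac{C(R)}{s^3}.$$
By \eqref{eq:b}, this means $|\tilde g(s)|\le C(R)/s$. The function $\tilde g$ is continuous, and $\sqrt s\,|\tilde g(s)|\le C(R)s_0^{-1/2}\le M$ for $s_0$ large. This proves Proposition \ref{prop:nonlin}, and completes the proof of Theorem \ref{theo}. \qed

\appendix
\section{The constant in the profile is forced.}\label{app}

\begin{proposition}
Let $m$ be odd and $B'>0$. Suppose that a solution $u$ of \eqref{Pb} on $[0,T)$ satisfies
$$\sup_{x\in\RN}\Big|\tau^\beta u-\kappa\Big(1+\frac{B'|x|^n}{\tau s}\Big)^{-\beta}\Big|=\Oc(s^{-1/n})\quad\text{as }t\to T.$$
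Then $B'=B$.
\end{proposition}

\begin{proof}
Let $y=x/\tau^{1/n}$ and $\xi=y/s^{1/n}$. Derivatives are taken in $y$ unless stated otherwise. We write $w\lesssim s^{-\nu}$ if, for every $R$, $|w|\le C_Rs^{-\nu}$ on $\{|\xi|\le R\}$ for all large $s$. On such sets $u>0$, and $V(y,s)=\phi^{-1}(u)/\tau$ satisfies
\begin{equation}\label{eq:V}
\partial_sV=\A V-\tfrac1n\,y\cdot\nabla V+V-1+F(V),\qquad V-V_\infty\lesssim s^{-1/n},
\end{equation}
where $V_\infty=1+B'|\xi|^n$.

\smallskip
\noindent\underline{\textit{Step 1: $\partial^\alpha V\lesssim s^{-1/n}$ for all $\alpha\ne0$.}} Fix $(x,t)$ with $|\xi|\le R$. On the cylinder $|x'|\le1$, $-1\le t'\le0$, consider the rescaled solution $\tau^\beta u(x+\tau^{1/n}x',t+\tau t')$. It is within $C_Rs^{-1/n}$ of the solution $\kappa(1-t'+B'|\xi|^n)^{-\beta}$, which does not depend on $x'$. Both take values in a compact subset of $(0,\infty)$, where the nonlinearity is smooth. By interior parabolic regularity \cite{E,F}, their difference solves a linear equation whose potential has bounded derivatives on a smaller cylinder. The interior estimates for that equation give the claim.

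\smallskip
\noindent\underline{\textit{Step 2: $V\to V_\infty$ in $C^{2n}_{\rm loc}$ as a function of $\xi$.}} Let $k=2n+1$. Suppose that, for some $\lambda\in[0,1/n]$,
\begin{equation}\label{eq:hyp}
\partial^\alpha V\lesssim s^{-\lambda k}\qquad\text{for all }|\alpha|\ge k.
\end{equation}
By Step 1 this holds for $\lambda=0$. We show that it then holds for $\lambda'=\min\{\frac1n,\lambda+\frac1{nk^2}\}$.

On a ball of radius $d$, and for $0<j<k$, the sup norms satisfy the interpolation inequality
$$\|\nabla^jw\|\le C\big(d^{-j}\|w\|+\|w\|^{1-j/k}\|\nabla^kw\|^{j/k}\big).$$
With $w=V-V_\infty$ and $d=Rs^{1/n}$, it gives
\begin{equation}\label{eq:interp}
\nabla^j(V-V_\infty)\lesssim s^{-\lambda j-\frac1{nk}},\qquad\text{hence}\qquad\nabla^jV\lesssim s^{-\lambda'j}\qquad(0<j<k).
\end{equation}
Let $|\alpha|\ge k$. Each term of $\partial^\alpha F(V)$ is a negative power of $V$ times a product of at least two derivatives of $V$, of total order more than $k$. If all of them have order less than $k$, we use \eqref{eq:interp}. Otherwise we use \eqref{eq:hyp} for one factor and Step 1 for the others. In both cases, $\partial^\alpha F(V)\lesssim s^{-\lambda'k}$.

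Let $\chi(\xi)$ be a cutoff equal to $1$ for $|\xi|\le2R$ and to $0$ for $|\xi|\ge3R$. Then $\psi=\chi\,\partial^\alpha V$ solves
$$\partial_s\psi=\A\psi-\tfrac1n\,y\cdot\nabla\psi-\delta\psi+\chi\,\partial^\alpha F(V)+\mathcal C,\qquad\delta=\frac{|\alpha|}n-1\ge1.$$
The commutator $\mathcal C$ is bounded by Step 1, and it vanishes for $|\xi|\le2R$. At time $\theta$, the semigroup of this equation maps $w$ to
$$e^{-\delta\theta}\big(e^{(1-e^{-\theta})\A}w\big)(e^{-\theta/n}y),$$
so its norm on $L^\infty$ is at most $Ce^{-\theta}$. If $|y|\le Rs^{1/n}$ and $1\le s'\le s$, then $e^{-(s-s')/n}|y|\le Rs'^{1/n}$. This point is at distance at least $Rs'^{1/n}$ from the support of $\mathcal C(s')$. Since $K$ decays rapidly, $\mathcal C(s')$ contributes $\Oc(e^{-(s-s')}s'^{-k})$ to the Duhamel integral at $(y,s)$. Hence $\partial^\alpha V\lesssim s^{-\lambda'k}$.

After finitely many steps, \eqref{eq:hyp} holds with $\lambda=1/n$. The first bound in \eqref{eq:interp} is then the claimed convergence.

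\smallskip
\noindent\underline{\textit{Step 3: the equation at the origin.}} Let $a(s)=\A V(0,s)$. By Step 2, $s\,a(s)\to\mu_1B'$. Applying $\A$ to \eqref{eq:V} at $y=0$, we get $a'=\A(\A V+F(V))(0,s)$. In the variable $\xi$, \eqref{def:F} and \eqref{eq:Q2} give
$$\A^2V_\infty=0,\qquad F(V_\infty)=-\frac{B'^2}{B}|\xi|^n+\Oc(|\xi|^{2n}).$$
So Step 2 yields $s^2a'(s)\to-\mu_1B'^2/B$. Integrating from $s$ to $\infty$, we find $s\,a(s)\to\mu_1B'^2/B$. Therefore $B'=B$.
\end{proof}

\end{document}
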